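\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[width=16cm, height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Iin}{I_{\mathrm{in}}}
\newcommand{\Iout}{I_{\mathrm{out}}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Gaplessness of half-space Landau Hamiltonians\\ via angular momentum counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
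\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Ludewig and Thiang that the Landau Hamiltonian on a hyperbolic or Euclidean half-plane has no spectral gaps above the lowest Landau level. Imperfect half-spaces and general boundary conditions are included. Coarse geometry, $K$-theory and Dirac operators are replaced by one ordinary Fredholm index, which a gap would force to vanish and which is non-zero by a count of angular momenta.
\end{abstract}

\section*{Introduction}

Write $X$ for the Euclidean plane $\EE$ or the hyperbolic plane $\HH$ of curvature $-1$, and $\omega$ for its area form. Given $\theta\in\RR$, choose a smooth real 1-form $A$ with $dA=\theta\omega$. The \emph{Landau Hamiltonian} of field strength $\theta$ is
\begin{equation*}
H_\theta=\nabla^*\nabla,\qquad \nabla=d-iA.
\end{equation*}
It is essentially self-adjoint on $C_c^\infty(X)$, since $X$ is complete \cite{Shubin}. Its spectrum \cite{Landau,Comtet} begins at
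\begin{equation*}
\lambda_\theta=\begin{cases}
|\theta| & \text{if } X=\EE, \text{ or if } X=\HH \text{ and } |\theta|>\frac12,\\
\frac14+\theta^2 & \text{if } X=\HH \text{ and } |\theta|\le\frac12.
\end{cases}
\end{equation*}
In the first case, for $\theta\neq0$, this is the lowest \emph{Landau level}. The Landau levels are isolated eigenvalues, so each is followed by a spectral gap. In the second case there are no Landau levels. Ludewig and Thiang proved that a boundary destroys all the gaps \cite[Theorems 1 and 4]{LT}.

\begin{theorem}\label{thm:intro}
Let $W\subset X$ be a half-plane bounded by a geodesic or, more generally, an imperfect half-space. Let $H_{\theta,W}$ be the Landau Hamiltonian on $W$ with Dirichlet conditions, with Neumann conditions (for sufficiently regular $\partial W$), or with any non-negative self-adjoint boundary condition having finite propagation speed and locally compact resolvent. Then
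\begin{equation*}
[\lambda_\theta,\infty)\subset\spec(H_{\theta,W}).
\end{equation*}
\end{theorem}

The hypotheses are spelled out in \S\ref{sec:domains}. Our purpose is to give a short and self-contained proof. All it requires of $W$ is that, far from the origin, $W$ contains one sector and avoids another; see Theorem~\ref{thm:main}.

The idea is as follows. Let $P$ be the spectral projection of $H_\theta$ below an energy in a gap, and let $\varphi$ be the polar angle. The operator $Pe^{i\varphi}P$ on $\ran P$ raises angular momentum by one. For $\theta>0$, the range of $P$ contains all non-negative angular momenta and no very negative ones, so this operator has negative index, like the unilateral shift. Now suppose the gap survives on $W$. We may deform $e^{i\varphi}$ so that all its winding takes place in the sector inside $W$, and there $P$ can be exchanged for the spectral projection of $H_{\theta,W}$. We then move the winding to the sector outside $W$, where it has no effect. So the index is zero, a contradiction.

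\medskip

The proof in \cite{LT} uses the Mayer--Vietoris sequence for Roe algebras, the coarse Baum--Connes isomorphism for $X$, an identification of each Landau eigenspace with the kernel of a twisted Dirac operator, and a spectral inclusion from \cite{LTcobordism}. The later accounts \cite{KLT,Ludewig} also rest on coarse index theory. Beyond basic spectral theory, we use only Rellich's theorem and the stability of the Fredholm index. We do not need to know where the higher Landau levels lie. For $X=\EE$ and straight or asymptotically straight boundaries, analytic proofs are available \cite{DBP,FGW,BMR}.

Several of our ingredients are borrowed. The index of $Pe^{i\varphi}P$ is the mathematical form of Laughlin's flux insertion \cite{Laughlin,BES,ASS}; see \cite{CHMM} for Fredholm indices on $\HH$. Avron, Seiler and Simon computed it for Euclidean Landau levels by viewing the operator as a shift in angular momentum \cite[\S7]{ASS}. The closest precedent for our strategy is the work of Drouot and Zhu \cite{DZ} on the lattice $\ZZ^2$, see also \cite{DSZ}. They too assume a gap and evaluate an index on either side of the boundary, using kernel and trace estimates, with the non-triviality of the bulk as a hypothesis. Flux insertion concentrated in a cone is used in \cite{BSS}. What we add is a version of this strategy for unbounded operators on both planes which needs nothing but compactness, and a proof that the bulk index is non-zero which needs only the lowest Landau level and one inequality.

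\medskip

\noindent{\bf Outline.}
In \S\ref{sec:compact}, we compare the bulk and half-space operators modulo compact operators and show that a common gap makes the index vanish. In \S\ref{sec:Landau}, we separate variables in $H_\theta$. In \S\ref{sec:index}, we count angular momenta and deduce the theorem.

\section{Half-space Hamiltonians modulo compact operators}\label{sec:compact}

In polar coordinates $(r,\varphi)$ about a chosen origin, the metric of $X$ is $dr^2+s(r)^2d\varphi^2$, where $s=r$ on $\EE$ and $s=\sinh r$ on $\HH$. Gauge transformations and complex conjugation preserve all our hypotheses, so we may assume that $\theta\ge0$ and
\begin{equation*}
A=a(r)\,d\varphi,\qquad a=\tfrac12\theta r^2\ \text{ on }\EE,\qquad a=\theta(\cosh r-1)\ \text{ on }\HH.
\end{equation*}
Then $H:=H_\theta$ commutes with rotations.

Functions act on $L^2(X)$ by multiplication, and a function on the circle $S^1$ is regarded as a function of $\varphi$. The \emph{sector} over an arc $I\subset S^1$ is the set $\{\varphi\in I\}$. Bounded operators on $L^2(W)$ are extended by zero to $L^2(X)$. We write $T\sim T'$ if $T-T'$ is compact.

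\subsection{Domains and boundary conditions}\label{sec:domains}

Call a measurable set $W\subset X$, with interior $\mathring W$, \emph{admissible} if for some origin there are non-empty open arcs $\Iin,\Iout$ and a radius $r_0>0$ such that
\begin{equation*}
\{r\ge r_0,\ \varphi\in\Iin\}\subset\mathring W,\qquad \{r\ge r_0,\ \varphi\in\Iout\}\subset X\setminus W.
\end{equation*}

An \emph{imperfect half-space} \cite[Remark 3.5]{LT} is a regular closed set $W$ for which there is a geodesic $N$, with reflection $\rho$, such that $\partial W$ is at finite Hausdorff distance from $N$, and $\rho(W)$ is at finite Hausdorff distance from $X\setminus W$. Such a set is admissible. Indeed, for large $D$, the two components of $\{\dist(\cdot,N)>D\}$ miss $\partial W$, so each lies in $\mathring W$ or in $X\setminus W$. The condition on $\rho$ prevents them from lying in the same one. Put the origin on $N$, and take for $\Iin,\Iout$ short arcs around the two normal directions.

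Let $H_W$ be a non-negative self-adjoint operator in $L^2(W)$ which extends $H|_{C_c^\infty(\mathring W)}$, and put
\begin{equation*}
R=(H+1)^{-1},\qquad R_W=(H_W+1)^{-1}.
\end{equation*}
We call $H_W$ \emph{local} if
\begin{itemize}
\item[(L1)] $R_W\one_Y$ is compact for every bounded measurable $Y\subset X$;
\item[(L2)] there is a constant $C$ with $\|\one_YR_W\one_Z\|\le C/\dist(Y,Z)$ for all measurable $Y,Z\subset X$.
\end{itemize}
Taking adjoints in (L1), $\one_YR_W$ is compact as well.

\begin{lemma}\label{lem:local}
The following operators are local.
\begin{itemize}
\item[(a)] The Dirichlet operator on any $W$, and in particular $H$ itself.\footnote{If $\partial W$ has positive area, replace $W$ by $\mathring W$ in (a) and (b).}
\item[(b)] The Neumann operator, if $W$ is regular enough for the restriction $H^1_{\mathrm{loc}}(W)\to L^2(W\cap Y)$ to be compact for bounded $Y$, e.g.\ if $\partial W$ is locally Lipschitz.
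\item[(c)] Any $H_W$ satisfying {\normalfont(L1)} for which $\cos(t\sqrt{H_W})$ has finite propagation speed.
\end{itemize}
\end{lemma}

Case (c) covers the boundary conditions of \cite[Remark 1.8]{LT}; (L1) is the local form in which the ellipticity assumption made there is used.

\begin{proof}
Let $D=\dist(Y,Z)>0$. In case (c), with speed $c$, the identity $R_W=\int_0^\infty e^{-t}\cos(t\sqrt{H_W})\,dt$ gives $\|\one_YR_W\one_Z\|\le e^{-D/c}\le c/D$.

In cases (a) and (b), $H_W$ is defined by the form $\|\nabla\psi\|^2$, on the closure of $C_c^\infty(\mathring W)$ and on the maximal domain respectively. Since $R_W$ maps boundedly into the form domain, (L1) is Rellich's theorem. Both form domains are preserved by the Lipschitz function $\eta=\min\{1,\dist(\cdot,Z)/D\}$. For $\psi=R_W\one_Zh$ we therefore have
\begin{equation*}
0=\operatorname{Re}\langle \one_Zh,\eta^2\psi\rangle
=\operatorname{Re}\langle\nabla\psi,\nabla(\eta^2\psi)\rangle+\|\eta\psi\|^2
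=\|\nabla(\eta\psi)\|^2-\|\psi\,d\eta\|^2+\|\eta\psi\|^2.
\end{equation*}
Hence $\|\one_Y\psi\|\le\|\eta\psi\|\le\|\psi\,d\eta\|\le\|h\|/D$.
\end{proof}

\subsection{Functions of the angle}

For the rest of this section, $W$ is admissible and $H_W$ is local.

\begin{lemma}\label{lem:compact}
For $f\in C^\infty(S^1)$ and $g\in C_0([0,\infty))$, we have
\begin{itemize}
\item[(i)] $g(H_W)f\sim fg(H_W)$ and $g(H)f\sim fg(H)$;
\item[(ii)] $g(H_W)f\sim fg(H)$ if $\supp f\subset\Iin$;
\item[(iii)] $g(H_W)f\sim0$ if $\supp f\subset\Iout$.
\end{itemize}
\end{lemma}

\begin{proof}
Each relation passes from $g$ to its powers, to linear combinations and to uniform limits. By the Stone--Weierstrass theorem, it suffices to treat $g(x)=(x+1)^{-1}$.

(i) This is the argument of Kasparov's lemma \cite[\S5.4]{HR}; for sectors in a lattice, compare \cite[Theorem 2.26]{CS}. Let $S,S'$ be sectors over arcs with disjoint closures, and let $B$ be a ball about the origin. Then $\one_{S\cap B}R_W\one_{S'}$ is compact by (L1). As $B$ grows, $\dist(S\setminus B,S')\to\infty$, so $\|\one_{S\setminus B}R_W\one_{S'}\|\to0$ by (L2). Thus $\one_SR_W\one_{S'}\sim0$.

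Now cut $X$ into $n\ge4$ equal sectors, with indicator functions $p_k$, $k\in\ZZ/n$. Let $c_k$ be a value of $f$ on the $k$-th sector, and $f_n=\sum_kc_kp_k$. In the commutator $[f_n,R_W]=\sum_{j,k}(c_j-c_k)\,p_jR_Wp_k$, only adjacent sectors contribute modulo compact operators:
\begin{equation*}
[f_n,R_W]\sim\sum_k(c_{k+1}-c_k)\,p_{k+1}R_Wp_k+\sum_k(c_{k-1}-c_k)\,p_{k-1}R_Wp_k.
\end{equation*}
The $p_k$ are mutually orthogonal and $\|R_W\|\le1$, so each sum has norm at most $\max_k|c_{k+1}-c_k|$. This tends to zero as $n\to\infty$, as does $\|f-f_n\|_\infty$. Hence $[f,R_W]$ is compact. Only (L1) and (L2) were used, so the same holds for $R$.

(ii) Let $\chi=\beta(r)f(\varphi)$, where $\beta$ is smooth, vanishes for $r\le r_0$ and equals $1$ for large $r$. For $\psi\in C_c^\infty(X)$, we have $\chi\psi\in C_c^\infty(\mathring W)$, so $(H_W+1)\chi\psi=\chi(H+1)\psi+[H,\chi]\psi$. Apply $R_W$. Since $(H+1)C_c^\infty(X)$ is dense, we obtain
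\begin{equation*}
\chi R-R_W\chi=R_W[H,\chi]R=R_W\bigl(d^*d\chi-2\,d\chi\cdot\nabla\bigr)R.
\end{equation*}
Here $R$ and $\nabla R$ are bounded. For large $r$, the coefficients satisfy $|d^*d\chi|=|f''|/s^2$ and $|d\chi|=|f'|/s$, so they vanish at infinity. By (L1), the right side is compact. As $f-\chi$ has bounded support, $fR\sim\chi R\sim R_W\chi\sim R_Wf$.

(iii) The function $\one_Wf$ has bounded support, so $R_Wf=R_W\one_Wf\sim0$ by (L1).
\end{proof}

\subsection{The obstruction to a gap}

For $E\notin\spec(H)$, put $P=\one_{(-\infty,E)}(H)$ and
\begin{equation*}
T_E=Pe^{i\varphi}P\colon\ran P\longrightarrow\ran P.
\end{equation*}

\begin{proposition}\label{prop:vanishing}
The operator $T_E$ is Fredholm. If also $E\notin\spec(H_W)$, then $\ind T_E=0$.
\end{proposition}

\begin{proof}
For a smooth map $u\colon S^1\to\mathrm U(1)$, let $T_P(u)=PuP+1-P$, so that $T_P(e^{i\varphi})=T_E\oplus1$. As $P$ is a continuous function of $H$, it commutes with $u$ modulo compact operators, by Lemma~\ref{lem:compact}(i). Hence $T_P(\bar u)$ is an inverse of $T_P(u)$ modulo compact operators, and $T_P(u)$ is Fredholm. By homotopy invariance, its index depends only on the winding number of $u$.

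If $E\notin\spec(H_W)$, the same applies to $Q=\one_{(-\infty,E)}(H_W)$ and $T_Q(u)=QuQ+1-Q$. Moreover, $P=g(H)$ and $Q=g(H_W)$ for one and the same $g\in C_0([0,\infty))$. Choose $u_{\mathrm{in}},u_{\mathrm{out}}$ of winding number one, with $u_{\mathrm{in}}-1$ supported in $\Iin$ and $u_{\mathrm{out}}-1$ supported in $\Iout$. Lemma~\ref{lem:compact} gives
\begin{align*}
T_Q(u_{\mathrm{in}})&\sim1+Q(u_{\mathrm{in}}-1)\sim1+(u_{\mathrm{in}}-1)P\sim T_P(u_{\mathrm{in}}),\\
T_Q(u_{\mathrm{out}})&\sim1+Q(u_{\mathrm{out}}-1)\sim1.
\end{align*}
Therefore $\ind T_E=\ind T_P(u_{\mathrm{in}})=\ind T_Q(u_{\mathrm{in}})=\ind T_Q(u_{\mathrm{out}})=0$.
\end{proof}

\section{Landau levels and angular momentum}\label{sec:Landau}

By rotational symmetry, $H=\bigoplus_{\ell\in\ZZ}H^{(\ell)}$, where $H^{(\ell)}$ acts on the space $\mathcal H_\ell$ of $L^2$-functions $y(r)e^{i\ell\varphi}$ by
\begin{equation}\label{eq:radial}
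y\longmapsto-\frac1s(sy')'+\frac{(\ell-a)^2}{s^2}\,y.
\end{equation}
The substitution $w=s^{1/2}y$ turns this into $-d^2/dr^2+U_\ell$ on $L^2((0,\infty),dr)$, with
\begin{equation}\label{eq:potential}
U_\ell=\frac\kappa4+\frac{(\ell-a)^2-\frac14}{s^2},\qquad \kappa=0\ \text{ on }\EE,\quad\kappa=1\ \text{ on }\HH.
\end{equation}
Let $\tau=\lim_{r\to\infty}U_\ell(r)$. On $\HH$, we have $\tau=\frac14+\theta^2$. On $\EE$, we have $\tau=\infty$ if $\theta>0$, and $\tau=0$ if $\theta=0$. Thus $\lambda_\theta<\tau$ exactly when $\theta>\kappa/2$, and in that case $\lambda_\theta=\theta$.

\begin{lemma}\label{lem:radial}
We have $[\tau,\infty)\subset\spec(H)$. If $\theta>\kappa/2$, then
\begin{itemize}
\item[(i)] $\theta$ is an eigenvalue of $H^{(\ell)}$ for every $\ell\ge0$;
\item[(ii)] given $E<\tau$, we have $H^{(\ell)}\ge E$ for all sufficiently negative $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
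If $\tau$ is finite, then $w_n(r)=e^{ikr}\beta(r/n)$, with $0\ne\beta\in C_c^\infty((1,2))$, is after normalisation a Weyl sequence for $-d^2/dr^2+U_0$ at the energy $\tau+k^2$.

(i) Take
\begin{equation*}
y=r^\ell e^{-\theta r^2/4}\ \text{ on }\EE,\qquad y=\tanh^\ell(r/2)\,\cosh^{-2\theta}(r/2)\ \text{ on }\HH.
\end{equation*}
Then $ye^{i\ell\varphi}$ is smooth on $X$, and it is square-integrable because $\theta>\kappa/2$. In both cases $sy'=(\ell-a)y$. Since $a'=\theta s$, the operator \eqref{eq:radial} sends $y$ to $\theta y$. By essential self-adjointness, $ye^{i\ell\varphi}$ lies in the domain of $H$.

(ii) Let $\ell\le-1$. On the core $C_c^\infty(X)\cap\mathcal H_\ell$ we have $y(0)=0$, so integrating $-w''\bar w$ by parts produces no boundary term. Thus $H^{(\ell)}\ge\inf U_\ell$. With $b=|\ell|-\frac12$, we have $(\ell-a)^2-\frac14\ge(b+a)^2$. On $\EE$, the inequality $(b+a)^2\ge4ab$ gives $U_\ell\ge2b\theta$, which tends to infinity as $\ell\to-\infty$. On $\HH$, once $b\ge\theta$, we have $b+a\ge\theta\cosh r\ge\theta s$, and so $U_\ell\ge\frac14+\theta^2=\tau$.
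\end{proof}

\section{The Fredholm index of the Landau levels}\label{sec:index}

\subsection{Counting angular momenta}

\begin{proposition}\label{prop:count}
If $\lambda_\theta<E<\tau$ and $E\notin\spec(H)$, then $\ind T_E<0$.
\end{proposition}

\begin{proof}
We have $\ran P=\bigoplus_\ell V_\ell$ with $V_\ell=P\mathcal H_\ell$. By Lemma~\ref{lem:radial}, $V_\ell\neq0$ for all $\ell\ge0$, while $V_\ell=0$ for all sufficiently negative $\ell$. Multiplication by $e^{i\varphi}$ maps $\mathcal H_\ell$ to $\mathcal H_{\ell+1}$, so $T_E$ is the direct sum of operators $t_\ell\colon V_\ell\to V_{\ell+1}$. Since $T_E$ is Fredholm, so is each $t_\ell$, and all but finitely many $t_\ell$ are invertible. Starting from $V_\ell=0$, induction on $\ell$ shows that every $V_\ell$ is finite-dimensional. Hence, for large $n$,
\begin{equation*}
\ind T_E=\sum_{\ell<n}\ind t_\ell=\sum_{\ell<n}\bigl(\dim V_\ell-\dim V_{\ell+1}\bigr)=-\dim V_n<0.\qedhere
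\end{equation*}
\end{proof}

\subsection{Gaplessness on admissible domains}

By \S\ref{sec:domains}, Theorem~\ref{thm:intro} is a special case of the following statement.

\begin{theorem}\label{thm:main}
If $W$ is admissible and $H_W$ is local, then $[\lambda_\theta,\infty)\subset\spec(H_W)$.
\end{theorem}

\begin{proof}
Otherwise, since the spectrum is closed, some non-empty open interval $J\subset(\lambda_\theta,\infty)$ misses $\spec(H_W)$. Let $g\in C_c(J)$, and let $f\ge0$ be a non-zero smooth function supported in $\Iin$. As $g(H_W)=0$, Lemma~\ref{lem:compact}(ii) shows that $fg(H)$ is compact. By rotational symmetry, this remains true for every rotate of $f$. Finitely many rotates add up to a strictly positive function on $S^1$, so $g(H)$ is compact.

Thus the spectrum of $H$ in $J$ is discrete, and we can pick $E\in J\setminus\spec(H)$. By Lemma~\ref{lem:radial}, $E<\tau$. Now $\ind T_E=0$ by Proposition~\ref{prop:vanishing}, whereas $\ind T_E<0$ by Proposition~\ref{prop:count}.
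\end{proof}

\begin{remark}
For Dirichlet conditions, $H_W\ge\inf\spec(H)=\lambda_\theta$, so the spectrum is exactly $[\lambda_\theta,\infty)$.
\end{remark}

\begin{remark}[Weak fields]
The theorem is phrased in \cite{LT} as the absence of gaps above the lowest Landau level $|\theta|$. For $X=\HH$ and $|\theta|<\frac12$ there is no such level, and by the previous remark the interval $[|\theta|,\lambda_\theta)$ need not be filled. This is why we use $\lambda_\theta$.

For a geodesic half-plane, the Neumann spectrum has no gap below $\lambda_\theta$ either. To see this, write $W=\{t\ge0\}$, with metric $dt^2+\cosh^2t\,dx^2$ and $A=\theta\sinh t\,dx$. After a Fourier transform in $x$ and multiplication by $(\cosh t)^{1/2}$, the operator becomes the direct integral over $k\in\RR$ of
\begin{equation*}
h(k)=-\frac{d^2}{dt^2}+\frac14+\frac{\frac14+(k-\theta\sinh t)^2}{\cosh^2t},
\end{equation*}
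with a Neumann condition at $t=0$. The potential is continuous in $k$ for the supremum norm. So $m(k)=\inf\spec h(k)$ is continuous, takes its values in $\spec(H_W)$, and has infimum $\inf\spec(H_W)$. Since $1+\sinh t\ge\cosh t$, we have $m(-\theta)\ge\frac14+\theta^2$. By the intermediate value theorem and Theorem~\ref{thm:main}, $\spec(H_W)$ is a half-line.
\end{remark}

\end{document}
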